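\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,enumitem,hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\newcommand{\R}{\mathbb R}
\newcommand{\Leb}{\mathcal L^d}
\newcommand{\jD}{\langle D\rangle}

\begin{document}
\title[Singular measures without blow-up]{Singular measures and the $L^1$ wave front set: a proof without blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Banica and Burq which places the polar function of a tempered Radon measure, at almost every point of the singular part, in the $L^1$ wave front set of the measure. The proof rests on one inequality: if $T$ is a pseudodifferential operator of order $0$, $\sigma$ is a finite measure and $T\sigma$ is supported in a Lebesgue null set, then $|T\sigma|\leq C|\sigma|$. This follows from the classical weak $(1,1)$ estimate by Cotlar's argument. No tangent measures, differentiation of measures, doubling scales or compactness in $L^1$ are needed. In particular we obtain a short proof of the De Philippis--Rindler theorem.\\
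MSC classification codes: 42B37, 42B20, 28B05, 35A18.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The framework}
Let $\mu$ be a Radon measure on $\R^d$ with values in $\R^m$. We write $\mu=\theta|\mu|$, where $|\mu|$ is the total variation and the polar function $\theta=\frac{d\mu}{d|\mu|}$ is a Borel map into $\mathbb S^{m-1}$. A set is called \emph{null} if its Lebesgue measure $\Leb$ is zero. The singular part of $|\mu|$ has the form $|\mu|_s=1_Z|\mu|$ for a Borel null set $Z$. We set $\|\mu\|=|\mu|(\R^d)$, and we say that $\mu$ is \emph{tempered} if $|\mu|(B(0,r))$ grows at most polynomially as $r\to\infty$. Balls are open.

We write $\Psi^k$ for the pseudodifferential operators of order $k$ on $\R^d$, and $\Psi^0_{\rm cl}$ for the operators $A\in\Psi^0$ that have a homogeneous principal symbol $a_0$; see Section~\ref{sec.pseudo}. A \emph{row} $A=(A_1,\dots,A_m)$ of operators acts on vector distributions by $Au=\sum A_iu_i$. Symbols, functions and auxiliary measures may be complex valued.

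The following result of De Philippis and Rindler, which contains Alberti's rank one theorem \cite{Al}, describes the polar of the singular part under a differential constraint.

\begin{thm}[{\cite[Theorem 1.1]{DR}}]
Let $\mathcal A=\sum_{|\alpha|\leq k}A_\alpha\partial^\alpha$ with $A_\alpha\in\R^{n\times m}$, and let $\mu$ be an $\R^m$-valued Radon measure on an open set $\Omega\subset\R^d$ such that $\mathcal A\mu=0$. Then, for $|\mu|_s$-almost every $x$,
$$\frac{d\mu}{d|\mu|}(x)\in\Lambda_{\mathcal A}:=\bigcup_{|\xi|=1}\ker\sum_{|\alpha|=k}A_\alpha\xi^\alpha .$$
\end{thm}

The proof in \cite{DR} blows up $\mu$ at a generic singular point. It then upgrades the weak convergence of the blow-ups to convergence in total variation, by combining a weak $(1,1)$ estimate with positivity and compactness in $L^1$. The recent extension to Carnot groups \cite{DGMV} follows the same scheme. Arroyo-Rabasa and Aussedat \cite[Section 4]{AA} have given a simpler proof for homogeneous operators of constant rank. It also uses a blow-up, together with an $\mathcal A$-quasiconvex integrand built from a weak $(1,1)$ estimate. For first order operators, Gennaioli and Rindler \cite{GR} obtain finer information by a heat flow method. These last two works concern differential operators with constant coefficients, and do not address the microlocal statement to which we now turn.

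\subsection{The $L^1$ wave front set and the main result}
Let $\Psi^0_{\rm cl}L^1$ be the space of finite sums $\sum Q_if_i$ with $Q_i\in\Psi^0_{\rm cl}$ and $f_i\in L^1(\R^d)$. Banica and Burq introduced the following variant of Dencker's polarisation set \cite{De}.

\begin{definition}[{\cite[Definition 1.1]{BB}}]\label{defWF}
Let $u\in\mathcal S'(\R^d,\R^m)$. A point $(x,\xi,\omega)$ of $\R^d\times(\R^d\setminus\{0\})\times(\R^m\setminus\{0\})$ belongs to $WF_{L^1}(u)$ if $a_0(x,\xi)\omega=0$ for every row $A$ of operators in $\Psi^0_{\rm cl}$ such that $Au\in\Psi^0_{\rm cl}L^1$.
\end{definition}

Our aim is a new proof of their main theorem. We set $\Pi_{13}(x,\xi,\omega)=(x,\omega)$.

\begin{theorem}[{\cite[Theorem 1.2]{BB}}]\label{main}
Let $\mu$ be a tempered Radon measure on $\R^d$ with values in $\R^m$. Then
$$\Bigl(x,\frac{d\mu}{d|\mu|}(x)\Bigr)\in\Pi_{13}(WF_{L^1}(\mu))\qquad\text{for $|\mu|_s$-almost every $x$.}$$
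\end{theorem}

We deduce it from the next inequality, which involves no ellipticity and no positivity.

\begin{prop}\label{dom}
For every row $T$ of $N$ operators in $\Psi^0$ there is a constant $C_T>0$ with the following property. If $\sigma$ is a finite $\mathbb C^N$-valued measure and the support of the distribution $T\sigma$ is null, then $T\sigma$ is a measure and
$$|T\sigma|\leq C_T\,|\sigma| .$$
\end{prop}

\subsection{Consequences}
The De Philippis--Rindler theorem follows from Theorem~\ref{main}, with no rank assumption, as do the elliptic regularity theorems of \cite{BB}. The basic case of the latter can be read directly from Proposition~\ref{dom}.

\begin{corol}\label{cor}
Let $T$ be a row of operators in $\Psi^0$ and $\sigma$ a finite vector measure. If $T\sigma$ is a Radon measure, then $|T\sigma|_s\ll|\sigma|_s$. In particular, a Radon measure that belongs to $\Psi^0_{\rm cl}L^1$ is in $L^1_{\rm loc}$.
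\end{corol}

\subsection{Sketch of the proof of Theorem~\ref{main}}
Suppose that $(x_0,\omega)\notin\Pi_{13}(WF_{L^1}(\mu))$. Instead of blowing up $\mu$, we restrict $|\mu|$ to a compact null set $K$ near $x_0$. A parametrix writes this restriction as $T\sigma$, where $T$ does not depend on $K$ and $|\sigma|=|\theta-\omega|\,|\mu|$ on $K$. Proposition~\ref{dom} gives
\begin{equation}\label{key}
|\mu|(K)\leq C_T\int_K|\theta-\omega|\,d|\mu| ,
\end{equation}
so $\theta$ cannot be close to $\omega$ on the singular part near $x_0$.

To prove Proposition~\ref{dom} we fix a ball and split $\sigma$ into a near part and a far part. Since $T\sigma$ vanishes off a null set, the images of the two parts cancel almost everywhere in the ball. The first image obeys a weak $(1,1)$ bound, so the second is controlled at some point. As the second varies slowly, it is controlled on the whole ball. This bounds the averages of $T\sigma$ by those of $|\sigma|$, at every point and every scale.

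The inversion of the equation in the direction $\omega$ and the use of a weak $(1,1)$ bound come from \cite{DR}, and Lemma~\ref{ell} below is a variant of \cite[Proposition 3.1]{BB}. The splitting argument is the classical proof of Cotlar's inequality for maximal singular integrals \cite[Section I.7]{St}. Related results are those of Bruna and Korenblum \cite{BK} on local weak $L^1$ norms of singular integrals, and of Calder\'on and Capri \cite{CC} on singular integrals that happen to be integrable. What we add is the application of this argument to distributions with null support, and the observation that it replaces the whole blow-up analysis. The technical parts of \cite{BB} then disappear:
\begin{itemize}
\item No generic point has to be selected for the functions $f_i$, since an $L^1$ function gives no mass to $K$.
\item No growth bounds for rescaled measures are needed, since the nonlocal tails are integrated by Fubini's theorem.
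\item No commutator estimates or compactness in $L^1$ are needed, since there is no sequence whose convergence must be improved.
\end{itemize}

Theorem~\ref{main} and Proposition~\ref{dom} are proved in Section~\ref{sec.main}, and the consequences in Section~\ref{sec.cons}. Section~\ref{sec.pseudo} states the textbook facts on pseudodifferential operators that we use. No result of \cite{BB} or \cite{DR} is assumed.

\section{Proof of Theorem~\ref{main}}\label{sec.main}

\subsection{An elliptic identity}

\begin{lemma}\label{ell}
Let $x_0\in\R^d$ and $\omega\in\mathbb S^{m-1}$ satisfy $(x_0,\omega)\notin\Pi_{13}(WF_{L^1}(\mu))$. There are balls $U\subset V$ centred at $x_0$, rows $A,Q$ of operators in $\Psi^0$, a vector function $f\in L^1$ and an operator $R\in\Psi^{-1}$ such that
\begin{equation}\label{ident}
A(1_V\mu)=Qf\qquad\text{and}\qquad \nu=A(\omega\nu)+R\nu
\end{equation}
for every finite scalar measure $\nu$ supported in $U$.
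\end{lemma}

\begin{proof}
For each $\xi\in\mathbb S^{d-1}$, Definition~\ref{defWF} provides a row that sends $\mu$ into $\Psi^0_{\rm cl}L^1$ and whose principal symbol does not annihilate $\omega$ at $(x_0,\xi)$, hence in a neighbourhood of this point. By compactness of the sphere, we find finitely many such rows $A^1,\dots,A^n$ and a ball $V$ centred at $x_0$ such that the functions $b_j=a^j_0\,\omega$ have no common zero in $V\times(\R^d\setminus\{0\})$.

Take $\chi\in C_c^\infty(V)$ equal to $1$ on a ball $U$ centred at $x_0$, and $\zeta\in C_c^\infty(\R^d)$ equal to $1$ near $0$. Set
$$A=\sum_{j=1}^n\Op\Bigl(\chi(x)(1-\zeta(\xi))\frac{\overline{b_j(x,\xi)}}{\sum_l|b_l(x,\xi)|^2}\Bigr)A^j .$$
By Proposition~\ref{facts}\ref{calc}, the scalar operator $v\mapsto A(\omega v)$ equals $\chi-R$ with $R\in\Psi^{-1}$. This gives the second identity. Also, $A\mu$ is a finite sum of operators of order $0$ applied to $L^1$ functions. Finally, $A(1_{V^c}\mu)$ is supported in $\supp\chi$ and is smooth in $V$ by Lemma~\ref{meas}, so it belongs to $L^1$. Subtracting it from $A\mu$ gives the first identity.
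\end{proof}

\subsection{The absorption argument}
We now prove Theorem~\ref{main}, assuming Proposition~\ref{dom}. Let $G$ be the complement of $\Pi_{13}(WF_{L^1}(\mu))$ in $\R^d\times\mathbb S^{m-1}$. Fix $(x_0,\omega)\in G$ and apply Lemma~\ref{ell}. With $\jD=(1-\Delta)^{1/2}$, the row
$$T=(A,\;Q,\;R\jD)$$
consists of operators of order $0$.

Let $K\subset U$ be a compact null set and let $\nu=1_K|\mu|$. By \eqref{ident},
$$\nu=A(\omega\nu-1_V\mu)+Qf+R\nu=T\sigma,\qquad \sigma:=\bigl(\omega\nu-1_V\mu,\;f,\;\jD^{-1}\nu\bigr).$$
Both $f$ and $\jD^{-1}\nu$ are in $L^1$, the latter by Proposition~\ref{facts}\ref{bessel}. Hence $\sigma$ is a finite measure, and its restriction to $K$ is $(\omega-\theta,0,0)\,\nu$. Since $T\sigma=\nu$ is supported in $K$, Proposition~\ref{dom} gives $\nu(K)\leq C_T|\sigma|(K)$, which is \eqref{key}.

Consider the open neighbourhood $W=U\times B(\omega,\frac1{2C_T})$ of $(x_0,\omega)$ and the Borel set $E=\{x:(x,\theta(x))\in W\}$. For a compact set $K\subset E\cap Z$, inequality \eqref{key} yields $|\mu|(K)\leq\frac12|\mu|(K)$, so $|\mu|(K)=0$. By inner regularity, $|\mu|_s(E)=|\mu|(E\cap Z)=0$.

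Countably many of these neighbourhoods $W$ cover $G$, by the Lindel\"of property. Therefore $(x,\theta(x))\notin G$ for $|\mu|_s$-almost every $x$, which is Theorem~\ref{main}. It remains to prove Proposition~\ref{dom}.

\subsection{Proof of Proposition~\ref{dom}}
Write $u=T\sigma$. Fix $\rho\in C_c^\infty(B(0,1))$ with $\rho\geq0$ and $\int\rho=1$, and set
$$\rho_r(x)=r^{-d}\rho(x/r),\qquad p_r(x)=\frac{r}{(r+|x|)^{d+1}}=r^{-d}p_1(x/r).$$
The constants $C$ below depend only on $T$, $\rho$ and $d$.

\medskip\noindent\textbf{Step 1: The bound on averages.} We claim that
\begin{equation}\label{avg}
|\rho_r*u(z)|\leq C\,(p_r*|\sigma|)(z)\qquad\text{for all }z\in\R^d,\ r>0 .
\end{equation}
Fix $z$ and $r$. Put $B=B(z,r)$ and $M=(p_r*|\sigma|)(z)$, and split
$$u=T\sigma'+h,\qquad \sigma'=1_{B(z,2r)}\sigma,\qquad h=T(\sigma-\sigma').$$
Since $p_r\geq 3^{-d-1}r^{-d}$ on $B(0,2r)$, we have $\|\sigma'\|\leq Cr^dM$.

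By Lemma~\ref{meas}, $h$ is smooth in $B$. If $x\in B$ and $|y-z|\geq2r$, then $|x-y|\geq\frac13(r+|z-y|)$. So the gradient bound \eqref{far} gives
\begin{equation}\label{osc}
r\,|\nabla h(x)|\leq C\int_{|y-z|\geq2r}\frac{r\,d|\sigma|(y)}{|x-y|^{d+1}}\leq CM,\qquad x\in B .
\end{equation}

We now use the assumption on the support. As $\varepsilon\to0$,
$$\rho_\varepsilon*T\sigma'=\rho_\varepsilon*u-\rho_\varepsilon*h\longrightarrow-h$$
at every point of $B\setminus\supp u$, hence almost everywhere in $B$. If $0<\lambda<\inf_B|h|$, Fatou's lemma and the weak type bound \eqref{weak} give
$$\lambda\,\Leb(B)\leq\liminf_{\varepsilon\to0}\lambda\,\Leb(\{|\rho_\varepsilon*T\sigma'|>\lambda\})\leq C\|\sigma'\|\leq Cr^dM .$$
Thus $\inf_B|h|\leq CM$, and then $\sup_B|h|\leq CM$ by \eqref{osc}. Using \eqref{near} for the near part, we obtain
$$|\rho_r*u(z)|\leq|\rho_r*T\sigma'(z)|+\sup_B|h|\leq Cr^{-d}\|\sigma'\|+CM\leq CM,$$
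which is \eqref{avg}.

\medskip\noindent\textbf{Step 2: The limit $r\to0$.} Let $\psi\in C_c^\infty(\R^d)$. Then $p_r*|\psi|\to\|p_1\|_{L^1}|\psi|$ uniformly, so \eqref{avg} and Fubini's theorem give
$$|\langle u,\psi\rangle|=\lim_{r\to0}\Bigl|\int(\rho_r*u)\,\psi\,dz\Bigr|\leq C\lim_{r\to0}\int p_r*|\psi|\,d|\sigma|=C\|p_1\|_{L^1}\int|\psi|\,d|\sigma| .$$
Hence $u$ extends to a bounded linear form on $L^1(|\sigma|)$. In other words, $u=g|\sigma|$ with $|g|\leq C_T:=C\|p_1\|_{L^1}$. This proves Proposition~\ref{dom}, and with it Theorem~\ref{main}.\qed

\section{Proof of the consequences}\label{sec.cons}

\begin{proof}[Proof of the De Philippis--Rindler theorem]
Let $\chi\in C_c^\infty(\Omega)$, $\chi\geq0$. By Leibniz's rule, $\mathcal A(\chi\mu)=\sum_{|\beta|<k}\partial^\beta\tau_\beta$ with finite measures $\tau_\beta$. So each component of
$$\jD^{-k}\mathcal A(\chi\mu)=\sum_{|\beta|<k}\bigl(\jD^{1-k}\partial^\beta\bigr)\jD^{-1}\tau_\beta$$
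lies in $\Psi^0_{\rm cl}L^1$. For $|\xi|=1$ the principal symbol of $\jD^{-k}\mathcal A$ is $i^k\sum_{|\alpha|=k}A_\alpha\xi^\alpha$. Applying Definition~\ref{defWF} to its rows, we see that $\omega\in\Lambda_{\mathcal A}$ whenever $(x,\xi,\omega)\in WF_{L^1}(\chi\mu)$. Theorem~\ref{main} now gives the conclusion on $\{\chi>0\}$, and countably many such sets cover $\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\tau=T\sigma$. By inner regularity, it suffices to show that $|\tau|(K)=0$ for every compact null set $K$ with $|\sigma|(K)=0$. Take $\chi\in C_c^\infty(\R^d)$ equal to $1$ on $K$. Then $1_K\tau=\chi T\sigma-1_{K^c}\chi\tau$. Proposition~\ref{dom}, applied to the row $(\chi T,-\mathrm{Id})$ and the measure $(\sigma,1_{K^c}\chi\tau)$, gives $|\tau|(K)\leq C|\sigma|(K)=0$.
\end{proof}

\section{Pseudodifferential operators}\label{sec.pseudo}

The class $S^k$ consists of the smooth functions $a$ on $\R^d\times\R^d$ such that
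$$|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|\leq C_{\alpha\beta}(1+|\xi|)^{k-|\beta|}\qquad\text{for all }\alpha,\beta .$$
A subset of $S^k$ is bounded if the same constants $C_{\alpha\beta}$ work for all its elements. The class $\Psi^k$ consists of the operators
\begin{equation}\label{op}
\Op(a)\varphi(x)=(2\pi)^{-d}\int e^{ix\cdot\xi}a(x,\xi)\widehat\varphi(\xi)\,d\xi,\qquad a\in S^k .
\end{equation}
Amplitudes $a(x,y,\xi)$, which are allowed in \cite{BB}, give the same operators. We write $\Op(a)\in\Psi^0_{\rm cl}$ if $a\in S^0$ and $a-(1-\zeta(\xi))a_0\in S^{-1}$, where $\zeta\in C_c^\infty(\R^d)$ equals $1$ near $0$, and $a_0(x,\xi)$ is smooth for $\xi\neq0$ and positively homogeneous of degree $0$ in $\xi$.

We use four classical facts.

\begin{prop}\label{facts}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{calc} The operators of $\Psi^k$ act continuously on $\mathcal S$ and on $\mathcal S'$, and $\Psi^k$ is stable under transposition. If $a\in S^k$ and $b\in S^l$, then $\Op(a)\Op(b)=\Op(c)$ with $c-ab\in S^{k+l-1}$, and $c$ stays bounded in $S^{k+l}$ when $a$ and $b$ stay bounded.
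\item\label{kern} The kernel $\kappa$ of an operator in $\Psi^0$ is smooth off the diagonal, and
$$|\partial_x^\alpha\kappa(x,y)|\leq C_{\alpha,L}|x-y|^{-d-|\alpha|-L}\qquad\text{for all $\alpha$ and all }L\geq0 .$$
\item\label{cz} For $a\in S^0$, $g\in C_c^\infty(\R^d)$ and $\lambda>0$ we have $\lambda\,\Leb(\{|\Op(a)g|>\lambda\})\leq C\|g\|_{L^1}$, with $C$ uniform for $a$ in a bounded subset of $S^0$.
\item\label{bessel} The operator $\jD^{-1}$ is the convolution with an $L^1$ function. In particular it maps finite measures to $L^1$.
\end{enumerate}
\end{prop}

For \ref{calc} see \cite[Section 18.1]{Ho}, and for \ref{kern} see \cite[Section VI.4]{St}. Item \ref{cz} is the Calder\'on--Zygmund theorem \cite[Section I.5]{St}, which applies to $\Psi^0$ by \cite[Sections VI.2, VI.4 and VI.5.1]{St}. For \ref{bessel} see \cite[Section V.3]{St70}.

For measures these facts take the following form, with $\rho_r$ the mollifier of Section~\ref{sec.main}.

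\begin{lemma}\label{meas}
Let $T$ be a row of operators in $\Psi^0$ and $\tau$ a tempered vector measure. Then $T\tau$ is smooth outside $\supp\tau$, where it satisfies
\begin{equation}\label{far}
|\nabla T\tau(x)|\leq C\int|x-y|^{-d-1}\,d|\tau|(y).
\end{equation}
If $\tau$ has compact support, then for $r>0$, $\lambda>0$ and $0<\varepsilon\leq1$,
\begin{gather}
\|\rho_r*T\tau\|_{L^\infty}\leq Cr^{-d}\|\tau\|,\label{near}\\
\lambda\,\Leb(\{|\rho_\varepsilon*T\tau|>\lambda\})\leq C\|\tau\| .\label{weak}
\end{gather}
The constant $C$ depends only on $T$, $\rho$ and $d$.
\end{lemma}

\begin{proof}
It suffices to treat a single operator. We have $\langle T\tau,\varphi\rangle=\int{}^tT\varphi\,d\tau$ for $\varphi\in\mathcal S$. By \ref{kern} and Fubini's theorem, $T\tau(x)=\int\kappa(x,y)\,d\tau(y)$ outside $\supp\tau$, and we may differentiate under the integral. This gives the smoothness and \eqref{far}.

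Since ${}^tT$ has a bounded symbol, \eqref{op} gives $\|{}^tT\varphi\|_{L^\infty}\leq C\|\widehat\varphi\|_{L^1}$. For $\varphi=\rho_r(z-\cdot)$ we have $\|\widehat\varphi\|_{L^1}=r^{-d}\|\widehat\rho\|_{L^1}$, and \eqref{near} follows.

The symbols $\widehat\rho(\varepsilon\xi)$, $0<\varepsilon\leq1$, are bounded in $S^0$. By \ref{calc} and \ref{cz}, inequality \eqref{weak} therefore holds with $\rho_\delta*\tau\in C_c^\infty$ in place of $\tau$, uniformly in $\varepsilon$ and $\delta$. We have $\|\rho_\delta*\tau\|_{L^1}\leq\|\tau\|$. As $\delta\to0$, $T(\rho_\delta*\tau)\to T\tau$ in $\mathcal S'$, so $\rho_\varepsilon*T(\rho_\delta*\tau)\to\rho_\varepsilon*T\tau$ pointwise. Fatou's lemma gives \eqref{weak}.
\end{proof}

\end{document}
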